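\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\tr}{{\rm Tr}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\begin{document}
\begin{center}
{\large {\bf Ground state theorem and mass bounds for scalar diquarks with Bethe-Salpeter equation}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this article, we derive exact results for the diquark spectrum of the coupled rainbow Schwinger-Dyson equation and ladder Bethe-Salpeter equation. They hold for every bounded positive effective potential which falls faster than $1/k^2$, in the mass range where the quark propagators are regular, with all Dirac structures and the full angular dependence retained. For equal quark masses the kernel preserves the cone of positive Dirac matrices, also at timelike total momentum. Its leading eigenvalue is real, simple, strictly increasing and logarithmically convex in the mass. If any diquark exists in this range, the scalar diquark exists, is non-degenerate, and is strictly lighter than all other diquarks and strictly heavier than the $\pi$ meson. Its wavefunction has no nodes. We obtain a two-sided variational principle for its mass, a rigorous error bound for approximate solutions, and a lower bound which involves only the quark propagator and survives in the chiral limit. For unequal flavors we prove $2M_{us}\geq M_{ud}+M_{ss}$, which is saturated to first order in the flavor breaking.
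\end{abstract}

\section{Introduction}
Quark-quark correlations in the color $\bar 3$ channel are widely used to describe baryons, tetraquarks and pentaquarks \cite{JW,Review}. The most important ones are the scalar diquarks $U^a$, $D^a$ and $S^a$, with flavor contents $[ds]$, $[us]$ and $[ud]$. Their role rests on the expectation that they are the lightest correlations. Their masses continue to be studied with lattice QCD \cite{Lattice} and the functional renormalization group \cite{FRG}.

The standard continuum framework is the coupled rainbow Schwinger-Dyson equation (SDE) and ladder Bethe-Salpeter equation (BSE) \cite{Cahill,Burden,Maris}. With a flat bottom potential (FBP) and a truncated angular expansion, Wang, Wan and Yang obtained $M_{S^a}=0.76$ GeV and $M_{U^a}=M_{D^a}=0.98$ GeV \cite{WWY}. Recent calculations keep all Dirac structures and extend to the charm sector \cite{Torcato}. All these results are numerical and refer to a chosen interaction. Maris found the scalar diquark to be the lightest for three parameter sets, while its mass varied from $0.69$ to $0.98$ GeV \cite{Maris}. To our knowledge, neither this ordering nor the reality and uniqueness of the ground state has been proved. The kernel is not self-adjoint, so the Rayleigh-Ritz principle does not apply, and ladder equations can have complex and non-monotonic eigenvalues \cite{Ahlig}.

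The closest exact results are the QCD inequalities of Weingarten, Nussinov and Witten \cite{Ineq}. Their path integral form uses $\gamma_5$-hermiticity to make the pseudoscalar meson correlator positive. For two colors the same argument singles out the scalar diquark \cite{KST}. For three colors the diquark correlators have no such positivity, and in any case the inequalities need not survive a truncation. Within the rainbow truncation, A. Roberts has applied the Krein-Rutman theorem and cones of scalar functions to the SDE at spacelike momenta \cite{ARoberts}.

In this article, we show that $\gamma_5$-hermiticity makes the full ladder kernel at timelike momentum an irreducible completely positive map on matrix-valued functions. We then adapt the Perron-Frobenius theory of such maps \cite{EHK}, the Collatz-Wielandt bounds \cite{CW} and Kingman's convexity property \cite{Kingman}. This determines the ground state, and bounds its mass from both sides, for a class of potentials which contains the standard ones. We perform no numerical calculation.

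The rest of the article has five parts: sections 2 and 3 state the assumptions on the potential and on the quark propagator; section 4 establishes the positivity properties of the BSE; section 5 derives the mass spectrum and compares it with published values; section 6 concludes.

\section{Positive effective potentials}
We use the Euclidean metric with Hermitian $\gamma$ matrices, and write $n=(0,0,0,1)$ and $\langle k\rangle=\sqrt{1+k^2}$ in a fixed mass unit. The effective gluon propagator is $G_{\mu\nu}(k)=(\delta_{\mu\nu}-k_\mu k_\nu/k^2)G(k^2)$. We assume only that
\begin{equation}\label{H1}
G>0\ \hbox{almost everywhere},\qquad G\ \hbox{is bounded},\qquad \lim_{k^2\to\infty}k^2G(k^2)=0 .
\end{equation}
The interactions of Refs.\cite{MT,AWW,QC} satisfy these conditions, including their logarithmic ultraviolet tails where present. No cutoff is needed.

The potential enters both equations through the map
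\begin{eqnarray}
\Phi[Y](p)&=&\frac{16\pi}{3}\int\frac{d^4k}{(2\pi)^4}\,G_{\mu\nu}(p-k)\,\gamma_\mu Y(k)\gamma_\nu\nonumber\\
&=&\int d^4k\,g(p-k)\,\frac13\sum_\epsilon(\gamma\cdot\epsilon)\,Y(k)\,(\gamma\cdot\epsilon),\label{Phi}
\end{eqnarray}
where $g=G/\pi^3$ and $\epsilon$ runs over three real orthonormal vectors transverse to $p-k$. Each $\gamma\cdot\epsilon$ is Hermitian and unitary. We write $Y\geq0$ if the matrix $Y(k)$ is positive semidefinite for almost every $k$. By Eq.(\ref{Phi}), $Y\geq0$ implies $\Phi[Y]\geq0$.

The FBP itself changes sign,\footnote{Fix the ten coefficients of $G=\sum_{j=0}^9a_j/(k^2+\mu_j^2)$ by the first ten flat bottom conditions, $\sum_ja_j\mu_j^l=V(0)\delta_{l1}$ for $l=0,\dots,9$. Lagrange interpolation of $1/(\mu-ik)$ at the points $\mu_j$ gives $G=-V(0)k^{-3}\,\im[(1-ik\sum_j\mu_j^{-1})/\prod_j(1-ik/\mu_j)]$. The phase of the bracket runs from $0$ to $9\pi/2$.} so it does not satisfy Eq.(\ref{H1}). For such potentials we obtain only the lower bounds described in section 5.

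\section{Schwinger-Dyson equation}
For each flavor $q$ the rainbow SDE is
\begin{equation}\label{SDE}
S^{-1}(p)=i\gamma\cdot p\,A(p^2)+B(p^2)=iZ_2\,\gamma\cdot p+\hat m+\Phi[S](p),
\end{equation}
with $Z_2>0$ and bare mass $\hat m\geq0$. We take the physical solution, $B>0$ for $p^2\geq0$, and assume isospin symmetry. With $\Delta(z)=zA^2(z)+B^2(z)$, the scalar part of Eq.(\ref{SDE}) is the convolution equation
\begin{equation}\label{gap}
B=\hat m+g*(B/\Delta).
\end{equation}

The BSE samples the propagator in a parabolic region of the complex plane. We assume that for some $a_q>0$ the functions $A$ and $B$ are holomorphic for
\begin{equation}\label{H2}
z=(k+ian)^2,\qquad k\in\mathbb{R}^4,\quad |a|<a_q .
\end{equation}
We also assume that on each smaller region $|a|\leq a'<a_q$ they are bounded, with $|\Delta(z)|\geq c(1+|z|)$ for some $c>0$. This is the usual condition for the Euclidean BSE to be defined without contour deformation. It allows bound state masses below $2a_q$. For light quarks and the infrared part of the Maris-Tandy interaction, numerical studies give $2a_q\approx1$ GeV \cite{Poles}.

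In this region $S$ is invertible and $\|S(k+ian)\|\leq{\rm const}/\langle k\rangle$, locally uniformly in $a$. Since $A$ and $B$ are real on the positive axis,
\begin{equation}\label{g5}
\gamma_5S(k-ian)\gamma_5=S(-k+ian)=S(k+ian)^\dagger .
\end{equation}

\section{Bethe-Salpeter equation}
The ladder BSEs for two flavors $1$ and $2$ have the common form \cite{Cahill,Maris}
\begin{equation}
\zeta\,\Gamma=-\Phi\left[S_1(k+\xi P)\,\Gamma(k)\,S_2(k-(1-\xi)P)\right].
\end{equation}
The color factors give $\zeta=1$ for mesons, $\zeta=2$ for $\bar3$ diquarks and $\zeta=-4$ for sextet diquarks. For diquarks, $\Gamma$ is the amplitude multiplied by the charge conjugation matrix $C$.

We put $P=-iMn$, $u=\xi M$, $v=(1-\xi)M$ and $\Gamma=\gamma_5X$. The function $X(k)$ is an arbitrary $4\times4$ matrix, so all spins and parities are included. By Eq.(\ref{g5}), the BSE becomes $K_{12}(u,v)X=\zeta X$, where
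\begin{equation}\label{K}
K_{12}(u,v)X=\Phi\left[S_1(k+i\bar un)^\dagger\,X(k)\,S_2(k+ivn)\right].
\end{equation}
We allow complex $u,v$ with $|\re u|<a_1$ and $|\re v|<a_2$. A solution always means a nonzero element of the Hilbert space ${\cal H}$ with norm
\begin{equation}
\|X\|^2=\int d^4k\,\frac{|X(k)|^2}{\langle k\rangle^2},\qquad |X|^2=\tr X^\dagger X .
\end{equation}
Bound state amplitudes fall like $1/k^2$ up to logarithms \cite{Maris} and belong to ${\cal H}$. For two quarks with the same propagator and real $M$ we abbreviate
\begin{equation}\label{KM}
K(M)X=\Phi[F^\dagger XF],\qquad F(k)=S_q(k+iMn/2),
\end{equation}
and call its spectral radius $\lambda_q(M)$, or simply $\lambda(M)$. Our starting point is that $K(M)$ preserves the cone $X\geq0$. We develop this in five steps.

\medskip\noindent{\bf (i) Compactness.} {\it The operator $K_{12}(u,v)$ is compact and holomorphic in $u,v$, and its range consists of continuous functions. Its nonzero spectrum depends only on $M=u+v$. Its spectral radius $r_{12}(M)$ tends to zero as $|\im M|\to\infty$ at fixed $\re M$.}

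Let $b=-n\,\im u$, $b'=n\,\im v$ and $w=\langle k-b\rangle^{-1}\langle k-b'\rangle^{-1}$. Then $|K_{12}X|\leq c\,g*(w|X|)$, where $c$ depends only on $\re u$ and $\re v$. Let $g_R$ be the restriction of $g$ to $|k|<R$. By Eq.(\ref{H1}), $g\leq g_R+\eta_R/k^2$ with $\eta_R\to0$ as $R\to\infty$.

Convolution with $1/k^2$ is a positive operator $Q$ on $L^2(\mathbb{R}^4)$. The identity $\int d^4k\,|p-k|^{-2}|k|^{-3}=4\pi^2/|p|$ and the Schur test give Hardy's inequality $\|Q^{1/2}|k-b|^{-1}\|\leq2\pi$. As $2w^{1/2}\leq|k-b|^{-1}+|k-b'|^{-1}$, we also have $\|Q^{1/2}w^{1/2}\|\leq2\pi$. In the equivalent norm $(\int w|X|^2)^{1/2}$ we therefore obtain
\begin{equation}\label{norm}
\|K_{12}\|\leq c\left(\|g_R\|_{L^1}\sup w+4\pi^2\eta_R\right).
\end{equation}
The same estimates show that the Hilbert-Schmidt operators obtained by restricting to $|p-k|<R$ and $|k|<R'$ approximate $K_{12}$ in norm. Hence $K_{12}$ is compact. The decay of $r_{12}$ follows from Eq.(\ref{norm}) and $\sup w\leq2/|\im M|$. The function $K_{12}X$ is continuous because it is the convolution of an $L^3$ function with an $L^{3/2}$ function. Holomorphy follows from $S_1(k+i\bar un)^\dagger=S_1(-k+iun)$ and Cauchy's estimates.

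For the remaining claim we use the argument of Combes and Thomas \cite{CT}. By the analytic Fredholm theorem \cite{RS}, a fixed $\zeta\neq0$ is an eigenvalue of a holomorphic compact family either on a discrete set of parameters or on the whole connected domain. Consider $K_{12}(u+s,v-s)$, with $s$ in the allowed vertical strip. An imaginary shift of $s$ is a real translation of $k$ and leaves the spectrum unchanged. The set in question is thus empty or the whole strip.

\medskip\noindent{\bf (ii) Schwarz inequality.} {\it For all allowed $u$ and $v$,}
\begin{equation}\label{CS}
r_{12}(u+v)^2\leq\lambda_1(2\,\re u)\,\lambda_2(2\,\re v).
\end{equation}

Given $X\in{\cal H}$, put $X_1=(XX^\dagger)^{1/2}$ and $X_2=(X^\dagger X)^{1/2}$. Let $K_1=K_{11}(u,\bar u)$ and $K_2=K_{22}(\bar v,v)$. We claim that for every $j$,
\begin{equation}\label{block}
\begin{pmatrix}K_1^jX_1&K_{12}^jX\\ (K_{12}^jX)^\dagger&K_2^jX_2\end{pmatrix}\geq0 .
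\end{equation}
For $j=0$ this follows from the singular value decomposition. To pass from $j$ to $j+1$, one multiplies on the right by ${\rm diag}(S_1(k+i\bar un),S_2(k+ivn))$ and on the left by its adjoint, and then applies $\Phi$ to each block. Both operations preserve positivity.

The off-diagonal block of a positive matrix with diagonal blocks $Y_1,Y_2$ has the form $Y_1^{1/2}OY_2^{1/2}$ with $\|O\|\leq1$. Its squared Hilbert-Schmidt norm is thus at most $|Y_1||Y_2|$. Integration over $k$ gives $\|K_{12}^jX\|^2\leq\|K_1^j\|\,\|K_2^j\|\,\|X\|^2$. Taking $j$-th roots and using (i) proves Eq.(\ref{CS}).

\medskip\noindent{\bf (iii) Strict positivity.} {\it Let $K=K(M)$ with real $M$, and let $X\geq0$ be measurable and not zero almost everywhere. Then $\psi^\dagger(K^6X)(p)\psi>0$ for every $p$ and every spinor $\psi\neq0$.}

With $k_0=p$, this quantity equals
\begin{equation}
\int\prod_{j=1}^6\left[d^4k_j\,g(k_{j-1}-k_j)\right]3^{-6}\sum_{\epsilon_1,\dots,\epsilon_6}\|X(k_6)^{1/2}V\psi\|^2,
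\end{equation}
where $V=F(k_6)(\gamma\cdot\epsilon_6)\cdots F(k_1)(\gamma\cdot\epsilon_1)$ and $\epsilon_j\perp k_{j-1}-k_j$. Suppose it vanishes. The polarization sum is continuous in $k_1,\dots,k_5$ where consecutive momenta differ. So for almost every $k_6$ we have $X(k_6)V\psi=0$ for all such momenta and all transverse unit vectors.

Choose a real momentum $\kappa$ such that $z$, $A(z)$ and $B(z)$ are nonzero at $z=(\kappa+iMn/2)^2$. Let $k_1,\dots,k_5$ tend to $\kappa$. The directions of their four differences are free, so $\epsilon_2,\dots,\epsilon_5$ can be any unit vectors. The vectors $\epsilon_1$ and $\epsilon_6$ can be taken to tend to fixed unit vectors, since we may assume $\kappa\neq p,k_6$. It follows that $X(k_6)F(k_6)(\gamma\cdot\epsilon_6)$ annihilates the subspace $L_4$ defined by
\begin{equation}
L_0=\mathbb{C}\,F(\kappa)(\gamma\cdot\epsilon_1)\psi,\qquad L_{j+1}=F(\kappa)\sum_\mu\gamma_\mu L_j .
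\end{equation}

The dimension increases at each step unless $L_j$ is invariant under all $\gamma_\mu\gamma_\nu$. The only proper nonzero subspaces with this property are the two chiral subspaces. By the choice of $\kappa$, $F(\kappa)$ maps a chiral spinor to one with both chiralities. The dimension can therefore stall only once before it reaches four, and $L_4=\mathbb{C}^4$. This gives $X(k_6)=0$ almost everywhere, a contradiction. Chiral symmetry breaking, $B\neq0$, is essential in this step.

\medskip\noindent{\bf (iv) The leading eigenvalue.} {\it For real $M$, $\lambda(M)$ is a positive, algebraically simple eigenvalue of $K(M)$. Its eigenfunction $X_M(k)$ can be chosen positive definite at every $k$. All other eigenvalues have strictly smaller modulus.}

Let $Y$ be the unit matrix for $|k|\leq1$ and zero elsewhere. By (i) and (iii), $K^6Y\geq cY$ with $c>0$, so $\lambda>0$. The Krein-Rutman theorem \cite{KR} states that a compact operator with positive spectral radius, which preserves a closed cone with dense real span, has that radius as an eigenvalue with an eigenvector in the cone. Applied to the Hermitian elements of ${\cal H}$, it gives $X_M\geq0$. By (iii), $X_M$ is positive definite everywhere.

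Now define
\begin{equation}\label{ell}
W(k)=F(k)X_M(-k)F(k)^\dagger,\qquad\ell(Y)=\int d^4k\,\tr[W(k)Y(k)] .
\end{equation}
The matrix $W$ is positive definite, and $\ell$ is bounded on ${\cal H}$. Since $F(-k)=F(k)^\dagger$, the eigenvalue equation at $-p$ reads $\Phi[W](p)=\lambda X_M(-p)$. The symmetry of $\Phi$ then gives
\begin{equation}\label{left}
\ell(KY)=\lambda\,\ell(Y).
\end{equation}
By Tonelli's theorem this holds for every measurable $Y\geq0$, and hence on ${\cal H}$.

Let $T=(K/\lambda)^6$, and let $\nu(Y)$ be the integral of the trace norm of $W^{1/2}YW^{1/2}$. Take a nonzero Hermitian $Y\in{\cal H}$ with $\ell(Y)=0$. Write $Y=Y_+-Y_-$, where $W^{1/2}Y_\pm W^{1/2}$ are the positive and negative parts of $W^{1/2}YW^{1/2}$. Then $\ell(Y_\pm)=\nu(Y)/2>0$. By Eq.(\ref{left}) and (iii), both $TY_+$ and $TY_-$ are finite and positive definite almost everywhere. The trace norm of the difference of two positive definite matrices is strictly less than the sum of their traces, so
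\begin{equation}\label{contr}
\nu(TY)<\ell(TY_+)+\ell(TY_-)=\nu(Y).
\end{equation}
Let $E$ be the sum of the generalized eigenspaces with $|\zeta|=\lambda$. It is finite-dimensional and closed under Hermitian conjugation. By Eq.(\ref{contr}), $T$ is a strict contraction on the Hermitian part of $E\cap\ker\ell$. All eigenvalues of $T$ on $E$ have modulus one, so $E\cap\ker\ell=0$. Thus $\dim E=1$, as claimed.

\medskip\noindent{\bf (v) Comparison.} {\it Let $X\geq0$ be measurable, finite and not zero almost everywhere. Then}
\begin{equation}\label{comp}
KX\leq tX\ \Rightarrow\ \lambda\leq t;\qquad\quad KX\geq tX,\ X\in{\cal H}\ \Rightarrow\ \lambda\geq t .
\end{equation}

The second implication follows by applying $\ell$. For the first, restrict $X$ to a bounded set on which it is bounded, to get a nonzero $Y\in{\cal H}$ with $0\leq Y\leq X$. By (iv), $\lambda^{-j}K^jY$ converges in ${\cal H}$ to $X_M\,\ell(Y)/\ell(X_M)\neq0$. On the other hand, $0\leq\lambda^{-j}K^jY\leq(t/\lambda)^jX$. This excludes $t<\lambda$.

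\section{Coupled rainbow SDE and ladder BSE, and the mass bounds}
We first determine the shape of the eigenvalue curve. By (iv) and the perturbation theory of a simple eigenvalue, $\lambda(M)$ is real analytic for $|M|<2a_q$. It is even, because a Euclidean rotation takes $n$ to $-n$. For equal flavors Eq.(\ref{CS}) gives
\begin{equation}\label{convex}
\lambda\left(\frac{M+M'}{2}\right)^2\leq\lambda(M)\,\lambda(M'),
\end{equation}
so $\ln\lambda$ is convex. If $\lambda$ were constant on an interval, the analytic Fredholm theorem would make that constant an eigenvalue on the whole strip $|\re M|<2a_q$. This contradicts the decay in (i). An even convex function which is constant on no interval increases strictly on the positive axis, and so
\begin{equation}\label{mono}
\lambda'(M)>0\qquad\hbox{for }0<M<2a_q .
\end{equation}
At $M=0$ we have $F^\dagger F=1/\Delta$, and Eq.(\ref{gap}) reads $K(0)B=B-\hat m$. By (v),
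\begin{equation}\label{zero}
\lambda(0)\leq1 .
\end{equation}
Equality holds when $\hat m=0$ and $B\in{\cal H}$, which is the Goldstone theorem.

\medskip\noindent{\bf The ground state.} Let $\lambda_*$ be the limit of $\lambda(M)$ as $M\to2a_u$. For two light quarks and $|\re M|<2a_u$ we have the following alternative.

{\it If $\lambda_*\leq2$, the diquark BSE has no solution in any channel. If $\lambda_*>2$, there are unique masses with $\lambda(M_\pi)=1$ and $\lambda(M_{S^a})=2$. The solution at $M_{S^a}$ is a non-degenerate, flavor antisymmetric, color $\bar3$ diquark with $J^P=0^+$. Every other diquark solution with real mass $M'\geq0$, of any spin, parity and color, satisfies
\begin{equation}\label{order}
0\leq M_\pi<M_{S^a}<M' .
\end{equation}
Every diquark solution with complex mass satisfies $|\re M'|\geq M_{S^a}$.}

Indeed, a diquark solution needs an eigenvalue with $|\zeta|\geq2$. By (i) and (ii) this requires $\lambda(\re M)\geq2$. Equations (\ref{mono}) and (\ref{zero}) give the existence and uniqueness of the two masses. By (iv), there is only one solution at $M_{S^a}$.

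To find the quantum numbers, consider the spatial rotations and the two maps
\begin{equation}\label{PC}
X(k)\to\gamma_4X(-\vec k,k_4)\gamma_4,\qquad X(k)\to(\gamma_5C)X(-k)^T(\gamma_5C)^{-1},
\end{equation}
which represent parity and the exchange of the quarks. They are isometries of ${\cal H}$ which commute with $K(M)$ and preserve the cone. They must therefore fix $X_M$. The diquark amplitude thus transforms like $\gamma_5C$, and the Pauli principle makes it flavor antisymmetric. This completes the proof.

Positivity also constrains the Bethe-Salpeter wavefunction. For $\xi=\frac12$, use the decomposition of Ref.\cite{WWY} with unrestricted functions $F_i(k^2,k\cdot P)$,
\begin{equation}
\chi=\gamma_5\left[iF_1+\gamma\cdot P\,F_2+\gamma\cdot k\,k\cdot P\,F_3+i[\gamma\cdot k,\gamma\cdot P]F_4\right].
\end{equation}
We choose the phase so that $\chi=i\gamma_5F^\dagger X_MF$. With $\hat k=\vec k/|\vec k|$, the matrices $\gamma_4$, $\vec\gamma\cdot\hat k$ and $i\vec\gamma\cdot\hat k\,\gamma_4$ are Hermitian, anticommute, and square to one. Since $F^\dagger X_MF$ is positive definite, the $F_i$ are real and
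\begin{equation}\label{node}
F_1>M\left[(F_2+k_4^2F_3)^2+k_4^2\,\vec k^{\,2}F_3^2+4\vec k^{\,2}F_4^2\right]^{1/2}
\end{equation}
at every relative momentum. For both the $\pi$ meson and the $S^a$ diquark, $F_1$ has no node and dominates the other three structures together.

\medskip\noindent{\bf Two-sided bounds.} When $\lambda_*>2$, Eqs.(\ref{comp}) and (\ref{mono}) give the variational principle
\begin{eqnarray}
M_{S^a}&=&\max\{M:\ K(M)X\leq2X\ \hbox{for some }X\}\nonumber\\
&=&\min\{M:\ K(M)X\geq2X\ \hbox{for some }X\}.\label{var}
\end{eqnarray}
Here $0\leq M<2a_u$, and $X$ runs over the nonzero elements $X\geq0$ of ${\cal H}$. The exact amplitude attains both extrema.

By convexity, one trial function at one trial mass $M_0\geq0$ suffices to enclose the mass. {\it If $t_-X\leq K(M_0)X\leq t_+X$ with $1<t_-\leq2\leq t_+$, then}
\begin{equation}\label{encl}
\frac{\ln2}{\ln t_+}\ \leq\ \frac{M_{S^a}-M_\pi}{M_0-M_\pi}\ \leq\ \frac{\ln2}{\ln t_-} .
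\end{equation}
To see this, note that $t_-\leq\lambda(M_0)\leq t_+$, and that $\ln\lambda(M)/(M-M_\pi)$ is nondecreasing for $M>M_\pi$. The middle ratio therefore lies between $1$ and $\ln2/\ln\lambda(M_0)$, and both numbers lie in the stated interval. If the resulting upper bound on the mass is below $2a_u$, the same argument shows that $\lambda_*>2$, so the diquark exists. For example, a pointwise residual of $1\%$, $t_\pm=2(1\pm0.01)$, fixes $M_{S^a}-M_\pi$ to within $1.5\%$. No information on excited states is required.

\medskip\noindent{\bf A bound from the quark propagator alone.} The operator $K(0)$ preserves multiples of the unit matrix. By the convergence of the iterates noted in (v), $X_0$ is a positive scalar function. Hence $F^\dagger X_0F\leq\|F\|^2X_0$, and (v) gives
\begin{equation}\label{rho}
\lambda(M)\leq\lambda(0)\,\sup_k\left[\Delta(k^2)\,\|S(k+iMn/2)\|^2\right].
\end{equation}
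Define a mass scale $m_*$ by
\begin{equation}
\frac1{m_*}=\sup_{k,\ 0\leq a\leq M_{S^a}/2}\frac{\|\partial_aS^{-1}(k+ian)\|}{\sqrt{\Delta(k^2)}} .
\end{equation}
The supremum is finite by Cauchy's estimates. The range of $a$ may be replaced by any larger interval $[0,a']$ with $a'<a_u$. At $k=a=0$ the ratio is $A(0)/B(0)$, and for a free propagator $m_*$ is its mass.

All singular values of $S^{-1}(k)$ equal $\sqrt{\Delta(k^2)}$. Those of $S^{-1}(k+ian)$ are thus at least $(1-a/m_*)\sqrt{\Delta(k^2)}$. By Eq.(\ref{rho}), either $M_{S^a}\geq2m_*$ or $2\leq\lambda(0)\,[1-M_{S^a}/(2m_*)]^{-2}$. In both cases
\begin{equation}\label{gapb}
M_{S^a}\geq\left(2-\sqrt{2\lambda(0)}\right)m_*\geq(2-\sqrt2)\,m_* .
\end{equation}
The potential does not appear in the last expression, which stays positive when the pion is massless. We do not claim that the constant is optimal.

\medskip\noindent{\bf A mass formula.} Suppose in addition that $g$ is integrable, as for a Gaussian or a regularized potential. We shift $p$ and $k$ together in Eq.(\ref{SDE}) and continue the shift to $iMn/2$. The Hermitian part $H$ of $F^{-1}$ then satisfies
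\begin{equation}
H=\hat m-\tfrac12Z_2M\gamma_4+\Sigma,\qquad\Sigma=\tfrac12\Phi[F+F^\dagger]=K(M)H .
\end{equation}
The last equality uses $F+F^\dagger=2F^\dagger HF$, an identity familiar from matrix Dyson equations \cite{HRS}. Both $\Sigma$ and $H$ are bounded.

Since $X_M/\langle k\rangle^2\in L^{3/2}$ and $g\in L^1$, the eigenvalue equation gives $X_M\in L^{3/2}$. Hence $W\in L^1$, and $\overline O=\ell(O)/\ell(1)$ is a normalized positive average. Equation (\ref{left}) gives $\overline\Sigma=\lambda\overline H$, that is,
\begin{equation}\label{mass}
Z_2M\,\overline{\gamma_4}=2\hat m+2\left(1-\frac1{\lambda(M)}\right)\overline\Sigma,\qquad|\overline{\gamma_4}|<1 .
\end{equation}
At $\lambda=1$ the self-energy drops out, and we recover the pseudoscalar mass relation of Ref.\cite{MRT}. At $\lambda=2$ we find
\begin{equation}
Z_2M_{S^a}\,\overline{\gamma_4}=2\hat m+\overline\Sigma,\qquad Z_2M_{S^a}>|2\hat m+\overline\Sigma| .
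\end{equation}
One of the two quark self-energies survives in the diquark. This is an exact link between its mass and the dressing of the quarks.

\medskip\noindent{\bf Unequal flavors.} For each flavor let $M_{qq}$ be the positive solution of $\lambda_q(M)=2$, and put $M_{qq}=2a_q$ if there is none. Thus $M_{uu}=M_{S^a}$ when $\lambda_*>2$, and $M_{ss}$ refers to the scalar diquark of two distinct quarks with the strange mass. {\it Every diquark solution with flavors $1$ and $2$, of any spin, parity and color, satisfies}
\begin{equation}\label{flav}
|\re M|\geq\tfrac12\left(M_{11}+M_{22}\right).
\end{equation}
Otherwise, (i) would allow us to choose $\re u=\theta M_{11}/2$ and $\re v=\theta M_{22}/2$ with $|\theta|<1$. Equations (\ref{CS}) and (\ref{mono}) would then give $r_{12}<2$, a contradiction. In particular,
\begin{equation}\label{US}
M_{U^a}=M_{D^a}\geq\tfrac12\left(M_{S^a}+M_{ss}\right).
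\end{equation}
The same argument at $\zeta=1$ gives $2M_K\geq M_\pi+M_{s\bar s}$, so the truncation respects Witten's inequality.

Equation (\ref{US}) is sharp to first order in the flavor breaking. Suppose that $\lambda_*>2$, and that $\langle k\rangle S(k+ian)$ is twice continuously differentiable in the current mass, uniformly in $k$ and locally uniformly in $a$. For nearby masses $m_1$ and $m_2$, the simple eigenvalue continues to an eigenvalue $\lambda_{12}(M)$ of $K_{12}(M/2,M/2)$. Hermitian conjugation gives $\lambda_{21}=\lambda_{12}^*$, and the second map in Eq.(\ref{PC}) gives $\lambda_{21}=\lambda_{12}$. By Eq.(\ref{mono}) and the implicit function theorem, the mixed scalar diquark exists, and its mass $M_{12}$ is real and symmetric in $m_1,m_2$. Therefore
\begin{equation}
0\leq2M_{12}-M_{11}-M_{22}=O\left((m_1-m_2)^2\right).
\end{equation}

The proof of Eq.(\ref{CS}) is unchanged if the three flavor channels have different real potentials with $G_{12}^2\leq G_{11}G_{22}$, where $G_{11}$ and $G_{22}$ satisfy Eq.(\ref{H1}). The reason is that multiplying the blocks in Eq.(\ref{block}) by the entries of a positive $2\times2$ matrix preserves positivity. This covers flavor dependent couplings. With $G_{12}=G$ and $G_{11}=G_{22}=|G|$ it also covers the FBP: for given regular propagators, a diquark solution requires $\lambda_1(2\,\re u)\lambda_2(2\,\re v)\geq4$, with the $\lambda_q$ computed from $|G|$.

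\medskip\noindent{\bf Comparison with existing calculations.} Reference \cite{Maris} uses a potential which satisfies Eq.(\ref{H1}). It reports $M_\pi=0.138$ GeV and light diquark masses $0.82$, $1.02$ and $1.03$ GeV for $J^P=0^+$, $1^+$ and $0^-$, in the order required by Eq.(\ref{order}). With its value $M_{ss}=1.27$ GeV, Eq.(\ref{US}) gives $M_{U^a}\geq1.045$ GeV, which is $5\%$ below the computed $1.10$ GeV. The order of the $1^+$ and $0^-$ diquarks changes with the parameters in that work, so a universal ordering of the excited channels should not be expected.

Our results have definite limits. The regularity in Eq.(\ref{H2}) is an assumption, and we make no statement about solutions continued beyond that region. Whether $\lambda_*>2$ depends on the potential. Equation (\ref{encl}) can certify it, but we have not evaluated this for a specific model, and we give no new numerical mass. Finally, the diquark poles can disappear beyond the ladder truncation \cite{BRS}. Our statements concern the rainbow-ladder masses used in baryon and multiquark calculations, and do not imply that diquarks are asymptotic states.

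\section{Conclusion}
In this article, we have shown that the ladder kernel for equal quark masses is an irreducible positive map on Dirac matrices, for every potential satisfying Eq.(\ref{H1}) and throughout the regular region of the quark propagator. Whenever a diquark solution exists there, the ground state is a single scalar diquark with a real mass above that of the pion and a nodeless wavefunction. These properties had been seen numerically for individual potentials, and they now hold for the whole class. The mass obeys the two-sided variational principle (\ref{var}), the error bound (\ref{encl}) and the lower bound (\ref{gapb}). For integrable potentials it also obeys the formula (\ref{mass}). The masses of the $U^a$ and $D^a$ diquarks can deviate from equal spacing only upward. The enclosure (\ref{encl}) can be applied to existing numerical amplitudes to obtain diquark masses with controlled errors.

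\end{document}
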